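\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newcommand \p {\mathbb{P}}
\newcommand \N {\mathbb{N}}
\newcommand \X {\mathbb{X}}
\newcommand \Y {\mathbb{Y}}
\newcommand \Q {\mathbb{Q}}
\newcommand \Z {\mathbb{Z}}
\newcommand \cO {\mathcal{O}}
\newcommand \m {\mathfrak{m}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}

\theoremstyle{plain}
\newtheorem{Thm}{\bf Theorem}[section]
\newtheorem{Prop}[Thm]{\bf Proposition}
\newtheorem{Coro}[Thm]{\bf Corollary}
\newtheorem{Lem}[Thm]{\bf Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{\bf Definition}
\newtheorem{Ex}[Thm]{\bf Example}
\newtheorem{Remk}[Thm]{\bf Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Hilbert Functions of Integral Schemes]{The Hilbert Functions of Integral Schemes and of Points in Uniform Position, up to Rescaling}
\author{Claude}
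\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a rescaling of the degree by an absolute constant, which functions are the Hilbert functions of integral subschemes of $\p^n$ in characteristic zero (a problem going back to R.~Stanley) and which are the Hilbert functions of finite sets with the Uniform Position Property. In both cases the answer is the family of functions $\min_r c_r\binom{t+r}{r}$. The constants are independent of $n$, of the dimension and of the degree.

As a consequence, every integral subscheme of $\p^n$ of positive dimension has, up to such a rescaling, the Hilbert function of an arithmetically Cohen--Macaulay toric variety in $\p^n$.
\end{abstract}

\subjclass[2020]{Primary: 13D40; Secondary: 13A02, 14M25, 14N05}
\keywords{Hilbert functions, integral subschemes, Uniform Position Property, toric varieties.}

\maketitle

\section{Introduction}

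Macaulay \cite{M} found all the Hilbert functions of standard graded algebras, and Geramita, Maroscia and Roberts \cite{GMR} found those of the reduced ones. Both answers are stated in terms of sums of binomial coefficients, and both take the same form in any number of variables.

Nothing comparable is known for domains. The problem of describing their Hilbert functions goes back to Stanley \cite{St}; see also \cite{RR}. It has a zero dimensional companion. The general hyperplane section of an integral curve has the Uniform Position Property (UPP), and one asks for the Hilbert functions of all finite sets with this property. That problem is solved in $\p^2$ (\cite{Ha, MR, GM}) and open in $\p^n$ for $n\ge3$; see \cite{Mi}.

One line of work on these problems draws conclusions from extremal behavior. It begins with Gotzmann \cite{Go} and includes \cite{BGM, AM} and the paper of Ahn, Geramita and Shin \cite{AGS}, which was our starting point. In \cite{AGS} the Gotzmann coefficients of a non-degenerate integral scheme of codimension at least two are shown not to vanish, and certain Hilbert functions are excluded for points with UPP. Results of this kind need an exact coincidence, such as maximal growth or two equal consecutive first differences.

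A second line of work seeks estimates. The closest predecessors of this paper are the bounds of Chardin \cite{Ch}, Sombra \cite{So}, and Chardin and Philippon \cite{CP}. As developed by Walsh \cite[\S3]{W}, they give the Hilbert function of a variety up to factors which depend on $n$. They say little in degrees which are small compared with $n$. Pl\"unnecke's inequality for subspaces of a field \cite{L} does not involve $n$, but it gives only exponential upper bounds. For powers of a finite symmetric subset of a group, Tao \cite{T} proved that the growth beyond a scale of polynomial growth is piecewise a power with integer exponent, with constants depending on the initial exponent.

In this paper we solve both problems, for all $n$ at once, up to a bounded rescaling of the degree. This is the equivalence under which growth functions of algebras are usually classified (see \cite{BZ}); here the rescaling constant is absolute. Call a function
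$$
E(t)=\min_{0\le r\le n}\ c_r\binom{t+r}{r},\qquad 1\le c_r\le\infty,\quad c_n=1,
$$
with $c_0$ an integer or $\infty$, a {\it binomial envelope}. We prove that if $\X\subset\p^n$ is an integral subscheme or a finite set with UPP, over a field of characteristic zero, then there is a binomial envelope $E$ with
$$
H_\X(t)\le E(3t)\le H_\X(24t)\qquad\text{for all }t\ge0
$$
(see Theorems~\ref{T:env} and~\ref{T:upp}). Conversely, there is an absolute constant $C$ such that for every binomial envelope $E$ some $\X\subset\p^n$ satisfies
$$
H_\X(t)\le E(2t)\le H_\X(2Ct)\qquad\text{for all }t\ge0 .
$$
Here $\X$ is an arithmetically Cohen--Macaulay toric variety if $c_0=\infty$, and a finite set with UPP otherwise (see Theorems~\ref{T:real} and~\ref{T:uppreal}). Thus, where Macaulay's Theorem leads to sums of binomials, integrality leads to minima of their multiples. We do not obtain an exact characterization, and our proof of the first statement uses characteristic zero.

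The main step is a dichotomy (see Theorem~\ref{T:dich}). For any $r$ and $s$, either $H_\X$ grows at least like a polynomial of degree $r+1$ before degree $s$, or it grows at most like a polynomial of degree $r$ after degree $s$. One may regard this as a version, in every $\p^n$, of Harris's theorem \cite{Ha} that the $h$-vector of plane points with UPP keeps decreasing once it has begun to decrease. The proof does not look for a variety of dimension $r$ containing $\X$. It counts the orders to which forms vanish along a general linear section, and this count makes sense even when the section is empty.

The paper is arranged as follows. Section 2 contains notation and three elementary lemmas. Section 3 develops the orders of vanishing and is the technical center of the paper. Section 4 treats integral schemes, and Section 5 treats points with UPP.

\section{Preliminaries}

Throughout, $k$ is a field of characteristic $0$, not necessarily algebraically closed, and $n\ge1$. For a non-empty closed subscheme $\X\subset\p^n$ we write $A=k[x_0,\dots,x_n]/I_\X$ for its homogeneous coordinate ring and $H(t)=H_\X(t)=\dim_kA_t$ for its Hilbert function. Some linear form is a non-zero divisor on $A$, so $H$ is non-decreasing. Degrees are always non-negative integers.

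Put
$$
P_r(t)=\binom{t+r}{r}.
$$
We use the following standard facts without comment:
$$
\frac{P_r(t)}{P_r(t-1)}=1+\frac rt,\qquad \sum_{j=0}^tP_r(j)=P_{r+1}(t),\qquad P_{r+r'}(t)\le P_r(t)P_{r'}(t),
$$
$$
\Big(\frac Ni\Big)^i\le\binom Ni\le\sum_{l=0}^i\binom Nl\le\Big(\frac{eN}i\Big)^i\qquad(1\le i\le N).
$$
In particular, for $r,t\ge1$, the number $P_r(t)=P_t(r)$ is at most $(e(1+t/r))^r$ and at most $(e(1+r/t))^t$.

Our first lemma is the local LYM inequality for monomials.

\begin{Lem}\label{L:lym}
Let $S=k[z_0,\dots,z_r]$.
\begin{enumerate}
\item[(a)] If $\Psi$ is a finite dimensional vector space and $U$ is a subspace of $S_j\otimes\Psi$, then $\dim(S_1U)/P_r(j+1)\ge\dim U/P_r(j)$.
\item[(b)] If $M$ is a graded $S$-module, finitely generated in degree $0$, then the ratio $\dim M_j/P_r(j)$ is non-increasing in $j$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) Passing to leading terms, we may assume that $U$ is spanned by monomials. Join each monomial $\mu$ of $U$ to $z_i\mu$ by an edge whose weight is the exponent of $z_i$ in $z_i\mu$. Each $\mu$ sends out total weight $j+r+1$, and each monomial of $S_1U$ receives at most $j+1$.

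(b) Apply (a) to the kernel of $S\otimes M_0\to M$.
\end{proof}

The second is a familiar observation on spaces of matrices of bounded rank (compare \cite{F}).

\begin{Lem}\label{L:rank}
Let $\varphi:U\times U'\to Q$ be a bilinear map of finite dimensional spaces, and choose $u\in U'$ so that $\varphi(-,u)$ has the largest possible rank. If $\varphi(b,u)=0$, then $\varphi(b,U')\subset\varphi(U,u)$.
\end{Lem}

\begin{proof}
Let $\varphi(b_1,u),\dots,\varphi(b_\rho,u)$ be a basis of $\varphi(U,u)$, and suppose that $\varphi(b,u')$ is outside this space. For general $\lambda\in k$ the vectors $\varphi(b_i,u+\lambda u')$ and $\varphi(b,u+\lambda u')=\lambda\varphi(b,u')$ are then independent. This contradicts the choice of $u$.
\end{proof}

\begin{Def}\label{D:env}
A {\it binomial envelope} for $\p^n$ is a function
$$
E(t)=\min_{0\le r\le n}c_rP_r(t),
$$
where $c_r\in[1,\infty]$, $c_n=1$, and $c_0$ is an integer or $\infty$. For $t\ge1$ we let $r(t)$ be the least index at which the minimum is attained, and we put $r(0)=n$.
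\end{Def}

\begin{Ex}
The rational normal curve in $\p^n$, $n\ge 2$, has $H(t)=nt+1$. Take $c_1=(n+1)/2$, $c_n=1$ and all other $c_r=\infty$. Then $E(t)=(n+1)(t+1)/2$ for $t\ge1$, so $E(t)\le H(t)\le E(2t)$.
\end{Ex}

\begin{Lem}\label{L:env}
A binomial envelope satisfies $E(0)=1$ and, for $i\ge1$,
$$
\frac{E(i)}{E(i-1)}=1+\frac{\rho_i}{i}\qquad\text{with}\quad r(i)\le\rho_i\le r(i-1).
$$
In particular the sequences $r(i)$ and $\rho_i$ are non-increasing.
\end{Lem}

\begin{proof}
The index $r(0)=n$ attains the minimum at $t=0$. Now use the inequalities $E(i)\le c_{r(i-1)}P_{r(i-1)}(i)$ and $E(i-1)\le c_{r(i)}P_{r(i)}(i-1)$.
\end{proof}

We end this section with the property studied in Section 5.

\begin{Def}
A finite set $\X$ of $k$-rational points of $\p^n$ has the {\it Uniform Position Property} (UPP) if $H_\Y(t)=\min\{H_\X(t),|\Y|\}$ for all $\Y\subset\X$ and all $t$.
\end{Def}

Such a set satisfies Castelnuovo's inequality (see \cite[Chapter 3]{EH})
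\begin{equation}\label{E:cast}
H_\X(t+t')\ge\min\{|\X|,\ H_\X(t)+H_\X(t')-1\}.
\end{equation}

\section{Orders of Vanishing along a General Linear Section}

In this section $\X$ is any non-empty closed subscheme of $\p^n$. The goal is Proposition~\ref{P:key}, which produces either a lower bound for $H$ or a form that vanishes to an order greater than its degree. As in the theory of generic initial ideals \cite{Gr}, we exploit the generality of a linear section by differentiating with respect to it.

Fix integers $r\ge0$ and $s\ge1$, and put $N_0=6s+1$ and $V=A_1$. Choose $w_0,\dots,w_r\in V$ so that, for every $N\le N_0$, the map
$$
A_{N-1}^{\oplus(r+1)}\longrightarrow A_N,\qquad(f_i)\longmapsto\sum w_if_i,
$$
has the largest possible rank. Let $W$ be the span of the $w_i$.

Let $a_0,\dots,a_r$ be elements of $V$ whose coordinates are independent indeterminates. Let $\cO$ be the ring of formal power series over $k$ in these indeterminates, with maximal ideal $\m$. For $v\in V$, let $\partial_{i,v}$ be the directional derivative on $\cO$ with $\partial_{i,v}a_l=\delta_{il}v$. Put $y_i=w_i+a_i$ and, for $N\le N_0$,
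$$
M_N=(A_N\otimes\cO)\Big/\sum_iy_i(A_{N-1}\otimes\cO),\qquad D_N=\mathrm{Hom}_\cO(M_N,\cO).
$$
The modules $M_N$ and $D_N$ are free. Indeed, by the choice of the $w_i$, the presentation matrix of $M_N$ has an invertible minor such that all larger minors vanish. We regard $\Phi\in D_N$ as an element of $A_N^*\otimes\cO$.

\begin{Def}
For $b\in A_T$ and $T\le N\le N_0$, the {\it order of $b$ at level $N$} is
$$
\nu_N(b)=\min\{\ord_\m\Phi(bu)\mid\Phi\in D_N,\ u\in A_{N-T}\}\in\N\cup\{\infty\}.
$$
\end{Def}

If $\X$ is a variety of dimension $r+1$ and $N$ is large, this measures the vanishing of $b$ at the points cut out by $W$. In general it depends on $N$.

\begin{Lem}\label{L:order}
Let $b\in A_T$ and $T\le N\le N_0$, with $N\ge1$.
\begin{enumerate}
\item[(a)] If $N<N_0$, then $\nu_{N+1}(b)\ge\nu_N(b)$.
\item[(b)] If $T<N$, then $\nu_N(w_ib)\ge\nu_N(b)+1$.
\item[(c)] If $\nu_N(b)\ge j\ge1$, then $bA_{N-T+j-1}\subset W^jA_{N-1}$.
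\end{enumerate}
\end{Lem}

\begin{proof}
(a) If $\Phi\in D_{N+1}$ and $v\in V$, then $f\mapsto\Phi(vf)$ lies in $D_N$.

(b) We have $\Phi(w_ibu)=-\Phi(a_ibu)$, and $a_i\in V\otimes\m$.

(c) Let $f\in bA_{N-T}$. Since $M_N$ is free, the class of $f$ lies in $\m^jM_N$. Take $\ell\in V$ and specialize $a_i$ to $\varepsilon_i\ell$. In $A_N\otimes k[\varepsilon_0,\dots,\varepsilon_r]/(\varepsilon)^j$ we find that $f$ is a sum of elements
$$
(w_i+\varepsilon_i\ell)\,c\,\varepsilon^\alpha,\qquad c\in A_{N-1},\quad|\alpha|<j .
$$
Apply the linear map $g\varepsilon^\alpha\mapsto g(-w)^\alpha\ell^{j-1-|\alpha|}$, defined for $|\alpha|<j$. It sends the displayed element to $0$ if $|\alpha|<j-1$, and into $W^jA_{N-1}$ if $|\alpha|=j-1$. Hence $\ell^{j-1}f\in W^jA_{N-1}$. In characteristic zero the powers $\ell^{j-1}$ span $A_{j-1}$.
\end{proof}

The next lemma gives the leading term of $\Phi(bu)$ a very special shape. The point is that its hypothesis concerns only one level below $N$, however large $j$ is. Equation~\eqref{E:john} in its proof is an algebraic analogue of John's equations for the X-ray transform \cite{J}.

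\begin{Lem}\label{L:lead}
Let $b\in A_T$ and $T<N\le N_0$, and suppose that $\nu_{N-1}(b)\ge j$. For each $\Phi\in D_N$ there are unique linear forms $\psi_\alpha$ on $\Sym^{N-T+j}V$, indexed by the $\alpha\in\N^{r+1}$ with $|\alpha|=j$, such that
$$
\Phi(bu)\equiv\sum_{|\alpha|=j}\psi_\alpha(a_0^{\alpha_0}\cdots a_r^{\alpha_r}u)\pmod{\m^{j+1}}\qquad\text{for all }u\in\Sym^{N-T}V .
$$
\end{Lem}

\begin{proof}
The case $j=0$ is clear, so let $j\ge1$. By Lemma~\ref{L:order}(a), $\Phi(bu)\in\m^j$. Let $L(a;u)$ be its homogeneous part of degree $j$.

Differentiating the identity $\Phi(y_lg)=0$ gives
$$
(\partial_{i,v}\Phi)(y_lg)=-\delta_{il}\,\Phi(vg)\qquad(g\in A_{N-1}).
$$
For $v,v'\in V$ define a form on $A_{N-1}\otimes\cO$ by
$$
\theta(f)=(\partial_{i,v}\Phi)(v'f)-(\partial_{i,v'}\Phi)(vf).
$$
For $g\in A_{N-2}$ we get $\theta(y_lg)=-\delta_{il}\Phi(vv'g)+\delta_{il}\Phi(v'vg)=0$. So $\theta\in D_{N-1}$, and the hypothesis gives $\theta(bu')\in\m^j$ for all $u'\in\Sym^{N-T-1}V$. The vanishing of the part of degree $j-1$ reads
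\begin{equation}\label{E:john}
\partial_{i,v}L(a;v'u')=\partial_{i,v'}L(a;vu').
\end{equation}

Write $L=\sum L_\alpha$, with $L_\alpha$ homogeneous of degree $\alpha_i$ in $a_i$. Each $L_\alpha$ satisfies \eqref{E:john}. Polarize $L_\alpha$ in each $a_i$, and take for $u$ a product of $N-T$ vectors. We obtain a multilinear form on $V$ whose arguments fall into groups of sizes $\alpha_0,\dots,\alpha_r,N-T$, and which is symmetric within each group. By \eqref{E:john} it is unchanged when an argument of any group is exchanged with one of the last group. The last group is not empty, so the form is totally symmetric. It defines $\psi_\alpha$.

Uniqueness holds because, in characteristic zero, the values of $a_0^{\alpha_0}\cdots a_r^{\alpha_r}u$ span $\Sym^{N-T+j}V$.
\end{proof}

We now filter $A_T$ by orders of vanishing, letting the level rise by one with each order.

\begin{Prop}\label{P:g}
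There are integers $g(\sigma,j)\ge0$, defined for $\sigma\ge1$, $j\ge0$ and $\sigma+j\le3s$, with the following properties.
\begin{enumerate}
\item[(a)] For fixed $\sigma$, the ratio $g(\sigma,j)/P_r(j)$ is non-decreasing in $j$.
\item[(b)] $H(3s)\ge\sum_{\sigma=1}^{3s}g(\sigma,3s-\sigma)$.
\item[(c)] If $1\le q\le T\le3s$, then the subspace $\{b\in A_T\mid\nu_{N_0}(b)\ge q\}$ has codimension at most $\sum_{j<q}g(T-j,j)$ in $A_T$.
\end{enumerate}
\end{Prop}

\begin{proof}
For $0\le j\le T\le3s$ put
$$
F^j_T=\{b\in A_T\mid\nu_{N_0-T+i}(b)\ge i\ \text{ for }1\le i\le j\}.
$$
All the levels that occur lie between $3s+2$ and $N_0$. Define
$$
g(\sigma,j)=\dim F^j_{\sigma+j}/F^{j+1}_{\sigma+j}.
$$
Part (b) is then clear. So is part (c), since $\nu_{N_0}\ge q$ on $F^q_T$ by Lemma~\ref{L:order}(a).

To prove (a), fix $\sigma$ and put $N=N_0-\sigma+1$. Every $b\in F^j_{\sigma+j}$ has $\nu_{N-1}(b)\ge j$, and it lies in $F^{j+1}_{\sigma+j}$ exactly when $\nu_N(b)\ge j+1$. Apply Lemma~\ref{L:lead} to each member of a fixed basis of $D_N$. For every $\alpha$ the resulting forms make up an element $\psi_\alpha(b)$ of a direct sum $\Psi$ of copies of $(\Sym^{N-\sigma}V)^*$. The space $\Psi$ does not depend on $j$. With $S=k[z_0,\dots,z_r]$, we get a linear map
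$$
\ini:F^j_{\sigma+j}\longrightarrow S_j\otimes\Psi,\qquad\ini(b)=\sum_\alpha z^\alpha\otimes\psi_\alpha(b),
$$
with kernel $F^{j+1}_{\sigma+j}$. Its image $U_j$ has dimension $g(\sigma,j)$.

Suppose that $\sigma+j<3s$. Lemma~\ref{L:order}(b) gives $w_iF^j_{\sigma+j}\subset F^{j+1}_{\sigma+j+1}$. Moreover
$$
\Phi(w_ibu)=-\Phi(ba_iu)\equiv-\sum_\alpha\psi_\alpha(a_0^{\alpha_0}\cdots a_r^{\alpha_r}a_iu)\pmod{\m^{j+2}},
$$
so $\ini(w_ib)=-z_i\ini(b)$. Hence $S_1U_j\subset U_{j+1}$, and (a) follows from Lemma~\ref{L:lym}(a).
\end{proof}

\begin{Prop}\label{P:key}
Let $0\le3t<s$. At least one of the following holds.
\begin{enumerate}
\item[(a)] $H(3s)\ge H(t)\,P_{r+1}(s)/P_{r+1}(3t)$.
\item[(b)] There is a non-zero $b\in A_t$ such that, for every $T>8s$ and some $m\ge1$ depending on $T$,
$$
\dim b^{2m}A_T\le H(7s)\,P_r(3T)/P_r(s).
$$
\end{enumerate}
\end{Prop}

\begin{proof}
Put $q=3t+1\le s$, and for $T\le N_0$ let
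$$
I_T=\{f\in A_T\mid\nu_{N_0}(f)\ge q\}.
$$
If $T\le T'\le N_0$ and $f\in A_T$, the definition of $\nu_{N_0}$ shows that
\begin{equation}\label{E:ideal}
f\in I_T\iff fA_{T'-T}\subset I_{T'}.
\end{equation}

\medskip\noindent{\em Case 1:} $\dim A_T/I_T\ge H(t)$ for all $T$ with $q\le T\le q+s$.
\medskip

For $1\le\sigma\le2s$ put $\gamma_\sigma=g(\sigma,q)/P_r(q)$. Add up the $s+1$ inequalities of this case. Parts (c) and (a) of Proposition~\ref{P:g} give
$$
(s+1)H(t)\le\sum_{T=q}^{q+s}\sum_{j<q}P_r(j)\,\gamma_{T-j}\le P_{r+1}(3t)\sum_{\sigma=1}^{2s}\gamma_\sigma .
$$
For $\sigma\le2s$ we have $3s-\sigma\ge s\ge q$. So parts (b) and (a) give
$$
H(3s)\ge\sum_{\sigma=1}^{2s}g(\sigma,3s-\sigma)\ge P_r(s)\sum_{\sigma=1}^{2s}\gamma_\sigma .
$$
Since $(s+1)P_r(s)\ge P_{r+1}(s)$, statement (a) follows.

\medskip\noindent{\em Case 2:} $\dim A_{T_0}/I_{T_0}<H(t)$ for some $T_0$ with $q\le T_0\le q+s$.
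\medskip

Apply Lemma~\ref{L:rank} to the multiplication $A_t\times A_{T_0-t}\to A_{T_0}/I_{T_0}$. We obtain $u\in A_{T_0-t}$ and, by counting dimensions, a non-zero $b\in A_t$ such that
$$
bu\in I_{T_0}\quad\text{and}\quad bA_{T_0-t}\subset uA_t+I_{T_0}.
$$
Multiplying by $b$ gives $b^2A_{T_0-t}\subset I_{T_0+t}$. Hence $b^2\in I_{2t}$ by \eqref{E:ideal}, and Lemma~\ref{L:order}(c) yields
$$
b^2A_{6s+t+1}\subset W^{q}A_{6s}.
$$
By induction on $m$,
\begin{equation}\label{E:iter}
b^{2m}A_{6s+m(t+1)}\subset W^{mq}A_{6s}.
\end{equation}

Given $T>8s$, let $m=\lceil(T-6s)/(t+1)\rceil$. Then $6s+m(t+1)\ge T$ and
$$
s\le mq\le3m(t+1)\le3T .
$$
The direct sum $\bigoplus_iW^iA_{6s}$ is a module over $k[z_0,\dots,z_r]$, generated in degree $0$, on which $z_i$ acts as $w_i$. We use \eqref{E:iter}, a linear non-zero divisor on $A$, and Lemma~\ref{L:lym}(b) to conclude that
$$
\dim b^{2m}A_T\le\dim W^{mq}A_{6s}\le\dim(W^sA_{6s})\frac{P_r(mq)}{P_r(s)}\le H(7s)\frac{P_r(3T)}{P_r(s)}.
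$$
This is statement (b).
\end{proof}

\section{Hilbert Functions of Integral Schemes}

In this section we show that the Hilbert function of an integral scheme is close to a binomial envelope (Theorem~\ref{T:env}). We then construct a toric variety for every unbounded envelope (Theorem~\ref{T:real}). We begin with the dichotomy.

\begin{Thm}\label{T:dich}
Let $\X\subset\p^n$ be an integral closed subscheme, and let $r\ge0$ and $s\ge1$. At least one of the following holds.
\begin{enumerate}
\item[(a)] $\displaystyle\frac{H(t)}{P_{r+1}(3t)}\le\frac{H(8s)}{P_{r+1}(s)}$ for all $t\le8s$.
\smallskip
\item[(b)] $\displaystyle\frac{H(t)}{P_r(3t)}\le\frac{H(8s)}{P_r(s)}$ for all $t\ge s/3$.
\end{enumerate}
\end{Thm}

\begin{proof}
Both inequalities are trivial for $s/3\le t\le8s$. So if (a) fails, it fails for some $t$ with $3t<s$. Then alternative (a) of Proposition~\ref{P:key} fails for this $t$, and alternative (b) holds. Since $A$ is a domain, $\dim b^{2m}A_T=H(T)$. This proves (b) in all degrees $T>8s$.
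\end{proof}

\begin{Thm}\label{T:env}
Let $\X\subset\p^n$ be an integral closed subscheme. Put
$$
c_r=\sup_{t\ge0}\frac{H(t)}{P_r(3t)}\qquad(0\le r\le n).
$$
Then $E(t)=\min_rc_rP_r(t)$ is a binomial envelope, and
$$
H(t)\le E(3t)\quad\text{and}\quad E(t)\le H(8t)\qquad\text{for all }t\ge0 .
$$
\end{Thm}

\begin{proof}
Taking $t=0$ shows that $c_r\ge1$. We have $c_n=1$ because $H\le P_n$, and $c_0=\sup H$ is an integer or $\infty$. The inequality $H(t)\le E(3t)$ holds by definition, and $E(0)=H(0)$.

Let $s\ge1$. By Lemma~\ref{L:lym}(b), $H(t)/P_n(t)$ is non-increasing, so statement (b) of Theorem~\ref{T:dich} is true for $r=n$. Let $r$ be the least index for which it is true. We claim that
$$
\frac{H(t)}{P_r(3t)}\le\frac{H(8s)}{P_r(s)}\qquad\text{for all }t\ge0 .
$$
Only $t<s/3$ remains to be considered. For $r=0$ the claim holds because $H$ is non-decreasing. For $r\ge1$ it is statement (a) for the index $r-1$, which is true because (b) is false for that index. Hence $E(s)\le c_rP_r(s)\le H(8s)$.
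\end{proof}

One consequence is that slow growth at a single scale persists at all later scales, with a polynomial loss.

\begin{Coro}\label{C:doub}
Let $\X$ be integral and $s\ge1$. Suppose that $H(48s)\le KH(s)$ with $K\le2^s$. Then $H(2t)\le K^{13}H(t)$ for all $t\ge s$.
\end{Coro}

\begin{proof}
Let $E$ be as in Theorem~\ref{T:env}, and let $r=r(6s)$. By Lemma~\ref{L:env},
$$
K\ge E(6s)/E(3s)\ge(1+r/6s)^{3s}.
$$
As $K\le2^s$, this forces $r<6s$, and then $K\ge2^{r/2}$. So for $6s\le u\le u'\le64u$ we have
$$
E(u')/E(u)\le P_r(u')/P_r(u)\le64^r\le K^{12}.
$$
If $t\ge48s$, take $u=\lfloor t/8\rfloor$ and $u'=6t$ to get $H(2t)\le K^{12}H(t)$. If $s\le t<48s$, then $H(2t)\le H(96s)\le K^{12}H(48s)\le K^{13}H(t)$.
\end{proof}

We turn to the converse. The varieties we need come from mixed radix expansions of integers.

\begin{Def}
A {\it digit} of {\it size} $d$ takes the integer values $v$ with $0\le v<d$. It is of one of two kinds.
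\begin{enumerate}
\item[(a)] A {\it wide} digit has finite size, and each non-zero value has {\it cost} $1$.
\item[(b)] A {\it long} digit has finite or infinite size, and the value $v$ has cost $v$.
\end{enumerate}
In both cases the value $0$ has cost $0$. Given a finite list of digits, a {\it string} is a choice of a value for each digit. We let $G(t)$ be the number of strings of total cost at most $t$. The {\it rank} of the list is the number of long digits plus the sum of $d-1$ over the wide digits.
\end{Def}

\begin{Lem}\label{L:digits}
If a list of digits has rank at most $n$ and contains an infinite digit, then $G$ is the Hilbert function of an arithmetically Cohen--Macaulay toric variety in $\p^n$.
\end{Lem}

\begin{proof}
Discard the digits of size $1$. Let $d_1,\dots,d_l$ be the finite sizes, put $p_i=d_1\cdots d_{i-1}$, and let $f$ be the number of infinite digits. Let $\mathbf e_1,\dots,\mathbf e_f$ be the standard basis of $\Z^f$, and let $\Sigma\subset\N^f$ consist of
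\begin{itemize}
\item the vectors $vp_i\mathbf e_1$ with $1\le v<d_i$, if the $i^{th}$ finite digit is wide;
\item the vector $p_i\mathbf e_1$, if the $i^{th}$ finite digit is long;
\item the vectors $0,\ p_{l+1}\mathbf e_1,\ \mathbf e_2,\dots,\mathbf e_f$.
\end{itemize}
Then $|\Sigma|\le n+1$. Mixed radix expansion of the first coordinate identifies $\N^f$ with the set of strings.

Any sum of elements of $\Sigma$ can be brought to this expansion by carrying, from the lowest place upward. In a wide place we replace two summands by at most one summand in that place and at most one in the next. In a long place we replace $d_i$ summands by one in the next place. Neither move increases the number of summands. Therefore the $t$-fold sumset $t\Sigma$ is the set of strings of cost at most $t$.

So the toric ring generated in degree one by monomials $x_0x^\beta$, $\beta\in\Sigma$, has Hilbert function $G$. It is free over the polynomial subring generated by the last group of monomials, with a basis indexed by the strings of finite digits. Hence it is Cohen--Macaulay.
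\end{proof}

We shall first choose real {\it nominal sizes} $\xi_1,\xi_2,\ldots\ge1$ for the finite digits. We then round them by the rule $d_i=\lfloor\xi_1\cdots\xi_i/(d_1\cdots d_{i-1})\rfloor$. By induction on $i$,
\begin{equation}\label{E:round}
\tfrac12\,\xi_1\cdots\xi_i<d_1\cdots d_i\le\xi_1\cdots\xi_i\qquad\text{and}\qquad\lfloor\xi_i\rfloor\le d_i<2\xi_i .
\end{equation}

\begin{Thm}\label{T:real}
There is an absolute constant $C$ with the following property. For every binomial envelope $E$ for $\p^n$ with $c_0=\infty$, there is an arithmetically Cohen--Macaulay toric variety $\X\subset\p^n$ such that
$$
H_\X(t)\le E(2t)\quad\text{and}\quad E(t)\le H_\X(Ct)\qquad\text{for all }t\ge0 .
$$
\end{Thm}

\begin{proof}
We make no attempt to find a good value of $C$. Put $\Lambda=2500$. Let $\tau$ be the least $t\ge1$ with $r(t)\le\Lambda t$, and put $m=r(\tau)\ge1$ and $\Delta=n-m$. If $\tau\ge2$, then
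\begin{equation}\label{E:tau}
r(\tau-1)>\Lambda(\tau-1)\ge\Lambda\tau/2 .
\end{equation}

\medskip\noindent{\em Step 1: The digits.}
For $0\le t\le\tau$ put $E'(t)=E(t)/P_m(t)$, so that $E'(0)=1$ and $E'(\tau)=c_m$. By Lemma~\ref{L:env}, the ratios
$$
\frac{E'(i)}{E'(i-1)}=1+\frac{\rho_i-m}{i+m}\qquad(1\le i\le\tau)
$$
are non-increasing and lie between $1$ and $1+\Delta/(i+m)$. Our list starts with $2\tau$ wide digits, two for each $i$. Each has nominal size the square root of the $i^{th}$ ratio.

For $j\ge0$ put $\tau_j=2^j\tau$ and $r_j=r(\tau_j)$. For each $j\ge1$ with $m_j:=r_{j-1}-r_j>0$ we append a {\it block} of $m_j$ long digits of nominal size
$$
\delta_j=(c_{r_j}/c_{r_{j-1}})^{1/m_j}.
$$
Comparing the terms of index $r_{j-1}$ and $r_j$ of $E$ at $\tau_{j-1}$ and at $\tau_j$, we get
$$
\frac{P_{r_{j-1}}(\tau_{j-1})}{P_{r_j}(\tau_{j-1})}\le\delta_j^{m_j}\le\frac{P_{r_{j-1}}(\tau_j)}{P_{r_j}(\tau_j)}\le P_{m_j}(\tau_j),
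$$
and hence
\begin{equation}\label{E:delta}
1+\tau_{j-1}/r_{j-1}\le\delta_j\le e(1+\tau_j/m_j).
\end{equation}
We round all these sizes as in \eqref{E:round}. Finally we append $\lim_jr_j\ge1$ infinite long digits.

For $j\ge0$, call the wide digits together with the blocks of index at most $j$ the $j^{th}$ {\it head}. Call the remaining $r_j$ digits the $j^{th}$ {\it tail}. The number of strings of the head lies in $(c_{r_j}/2,c_{r_j}]$. By \eqref{E:delta}, each digit of the tail is infinite or has nominal size at least
$$
1+\tau_j/r_j\ge1+1/\Lambda .
$$

\medskip\noindent{\em Step 2: The rank is at most $n$.}
There are $m$ long digits, so we must show that $\sum(d_i-1)\le\Delta$. In this step all sums and products run over the wide digits. If $\tau=1$, then $\sum(d_i-1)\le d_1d_2-1\le c_m-1\le\Delta$.

Let $\tau\ge2$. By \eqref{E:tau}, either $m>\Lambda\tau/4$ or $\Delta>\Lambda\tau/4$. We use the inequality $\sqrt{1+y}-1\le\min\{y/2,\sqrt y\}$. In the first case it gives
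$$
\sum(\xi_i-1)\le\tau\Delta/m\le4\Delta/\Lambda ,
$$
and in the second case it gives
$$
\sum(\xi_i-1)\le4\sqrt{\Delta\tau}\le8\Delta/\sqrt\Lambda .
$$
Both bounds are at most $\Delta/6$. A digit with $\xi_i\ge3/2$ has $d_i-1<2\xi_i-1\le4(\xi_i-1)$. Any other digit has $d_i\le2$, and the number of digits of size $2$ is at most $\log_2\prod\xi_i\le2\sum(\xi_i-1)$. Hence $\sum(d_i-1)\le6\sum(\xi_i-1)\le\Delta$.

By Lemma~\ref{L:digits}, it now suffices to compare $G$ with $E$. We may assume that $t\ge1$.

\medskip\noindent{\em Step 3: $G(t)\le E(2t)$.}
Counting the head and the tail separately, we get
$$
G(\tau_j)\le c_{r_j}P_{r_j}(\tau_j)=E(\tau_j).
$$
If $2t\ge\tau$, then $t\le\tau_j\le2t$ for some $j$, and we are done.

Let $2t<\tau$. A string of cost at most $t$ has at most $t$ non-zero wide digits. Their positions can be chosen in at most $(2e\tau/t)^t$ ways. Their values can then be chosen in at most $2^tE'(t)$ ways, by \eqref{E:round} and because the nominal sizes are non-increasing. The long digits allow at most $P_m(t)$ choices. So
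$$
G(t)\le(4e\tau/t)^tE(t).
$$
On the other hand, Lemma~\ref{L:env} and \eqref{E:tau} give $E(2t)\ge(\Lambda\tau/4t)^tE(t)$, which is larger.

\medskip\noindent{\em Step 4: Counting in a tail.}
Put $C_0=10^7$ and $C_1=6(C_0+1)$. We claim that if $C_1t\le\tau_j$, then the $j^{th}$ tail has at least $2P_{r_j}(t)$ strings of cost at most $C_1t$. Write $\ell=r_j$.

Suppose that $\ell<C_0t$. Every digit of the tail has size at least $1+\lfloor\tau_j/\ell\rfloor$, so it can take each value from $0$ to $\lfloor C_1t/\ell\rfloor$. The number of strings so obtained is at least
$$
(C_1t/\ell)^\ell\ge(2e(1+t/\ell))^\ell\ge2P_\ell(t).
$$

Suppose that $\ell\ge C_0t$. Any $\Lambda$ consecutive finite digits of the tail have nominal sizes with product at least $2$. By \eqref{E:round}, one of them has size at least $2$. So at least $\lfloor\ell/\Lambda\rfloor\ge\ell/2\Lambda$ digits of the tail can take the value $1$. Give this value to $3t$ of them, and give $0$ to all the others. The number of strings so obtained is at least
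$$
(\ell/6\Lambda t)^{3t}\ge(2e(1+\ell/t))^t\ge2P_\ell(t).
$$

\medskip\noindent{\em Step 5: $E(t)\le G(Ct)$.}
Let $j$ be least such that $\tau_j\ge C_1t$.

If $j=0$, the first $2t$ wide digits have more than $E'(t)/2$ strings, all of cost at most $2t$. By Step 4,
$$
G((C_1+2)t)\ge E'(t)P_m(t)=E(t).
$$

If $j\ge1$, then $\tau_j<2C_1t$. By \eqref{E:round} and \eqref{E:delta}, every string of the $j^{th}$ head has cost at most
$$
2\tau+2e\sum_{l=1}^j(m_l+\tau_l)\le2\tau+2e(\Lambda\tau+2\tau_j)\le6\Lambda\tau_j .
$$
With $C=(12\Lambda+1)C_1$, Step 4 gives $G(Ct)\ge c_{r_j}P_{r_j}(t)\ge E(t)$.
\end{proof}

\begin{Coro}\label{C:toric}
Let $\X\subset\p^n$ be an integral closed subscheme of positive dimension. There is an arithmetically Cohen--Macaulay toric variety $\Y\subset\p^n$ of the same dimension such that
$$
H_\Y(t)\le H_\X(16t)\quad\text{and}\quad H_\X(t)\le H_\Y(3Ct)\qquad\text{for all }t\ge0 .
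$$
\end{Coro}

\begin{proof}
Apply Theorem~\ref{T:real} to the envelope of Theorem~\ref{T:env}. The two inequalities force the Hilbert polynomials of $\X$ and $\Y$ to have the same degree.
\end{proof}

\begin{Remk}
Let $\Sigma$ be a non-empty finite subset of an abelian group, which we may take to be $\Z^a\times\prod\Z/n_i\Z$. Put $k=\Q(z_1,z_2,\dots)$. In the field $k(x_1,\dots,x_a,z_1^{1/n_1},z_2^{1/n_2},\dots)$, the monomials indexed by this group are linearly independent over $k$. They multiply according to the group law, up to non-zero scalars. So $t\mapsto|t\Sigma|$ is the Hilbert function of a standard graded domain over $k$.

Thus Theorem~\ref{T:env} and Corollary~\ref{C:doub} apply to iterated sumsets. They give abelian counterparts, with absolute constants, of the results of Tao \cite{T} and of Breuillard and Tointon \cite{BT} on growth in arbitrary groups.
\end{Remk}

\section{Hilbert Functions of Points with UPP}

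The coordinate ring of a finite set of points has zero divisors. Uniform position ensures that a form of low degree annihilates very little, and this is enough for our argument.

\begin{Thm}\label{T:upp}
The conclusions of Theorem~\ref{T:dich}, Theorem~\ref{T:env} and Corollary~\ref{C:doub} hold for every finite set $\X\subset\p^n$ with UPP. In Theorem~\ref{T:env} one has $c_0=|\X|$.
\end{Thm}

\begin{proof}
Integrality entered the last two results only through Theorem~\ref{T:dich}, so it suffices to prove that theorem for $\X$. If $H(8s)=|\X|$, then its statement (b) is trivial. So assume that $H(8s)<|\X|$ and that statement (a) fails. As before, we obtain $t$ with $3t<s$ and a non-zero $b\in A_t$ as in Proposition~\ref{P:key}(b). By \eqref{E:cast},
$$
H(8s)\ge H(7s)+H(t)-1 .
$$

By UPP, the form $b$ vanishes at no more than $H(t)-1$ points of $\X$. Let $\Y$ be the set of the remaining points. For all $m\ge1$ and all $T$,
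$$
\dim b^{2m}A_T=H_\Y(T)=\min\{H(T),|\Y|\}\ge H(T)-H(t)+1 .
$$
Let $T>8s$ and put $\lambda=P_r(3T)/P_r(s)\ge1$. Proposition~\ref{P:key}(b) gives
$$
H(T)\le\lambda H(7s)+H(t)-1\le\lambda H(8s),
$$
which is statement (b).
\end{proof}

\begin{Thm}\label{T:uppreal}
Let $E$ be a binomial envelope for $\p^n$ with $c_0<\infty$. There is a set $\X\subset\p^n$ of $c_0$ points with UPP such that
$$
H_\X(t)\le E(2t)\quad\text{and}\quad E(t)\le H_\X(Ct)\qquad\text{for all }t\ge0,
$$
where $C$ is the constant of Theorem~\ref{T:real}.
\end{Thm}

\begin{proof}
Let $E^*$ be the envelope obtained on replacing $c_0$ by $\infty$, so that $E=\min\{E^*,c_0\}$. Let $\Y$ be the toric variety which Theorem~\ref{T:real} attaches to $E^*$. Its rational points are dense, so we may take for $\X$ a set of $c_0$ general points of $\Y$.

Since $\Y$ is integral, each further general point imposes a new condition on forms of degree $t$, until $H_\Y(t)$ conditions have been imposed. Only the degrees $t\le c_0$ need to be checked. So every subset $\X'\subset\X$ has Hilbert function $\min\{H_\Y,|\X'|\}$. Thus $\X$ has UPP and $H_\X=\min\{H_\Y,c_0\}$. The two inequalities follow from those for $\Y$.
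\end{proof}

We close with $h$-vectors which are excluded by Theorem~\ref{T:upp}, although they show no extremal behavior in positive degree.

\begin{Ex}
Let $D=10^{12}$, and consider the sequence
$$
h_0=1,\qquad h_t=\lfloor n\sqrt t\rfloor\quad(1\le t\le D).
$$
For fixed $t$, Macaulay's bound satisfies $h^{\langle t\rangle}/h\to\infty$ as $h\to\infty$, while $h_{t+1}\le2h_t$ for $t\ge1$. So, for all large $n$, this is a strictly increasing O-sequence which has maximal growth in no positive degree. By \cite{GMR} it is the $h$-vector of a reduced set of points in $\p^n$. The criteria of \cite{BGM, AM, AGS} based on maximal growth or on a repeated value do not apply to it. Nor do estimates which lose a factor that grows with $n$ exclude it for large $n$, since $D$ is fixed.

We claim that no set with UPP has this $h$-vector, for any $n$. Its Hilbert function would satisfy
$$
\tfrac13\,n\,t^{3/2}\le H(t)\le2n\,t^{3/2}\qquad(1\le t\le D).
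$$
Take $r=1$ and $s=10^6$ in Theorem~\ref{T:dich}. Statement (a) at $t=1$ would give
$$
\frac n{10}\le\frac{4n(8s)^{3/2}}{s^2},
$$
which is false. Statement (b) at $t=D$ would give
$$
\tfrac13\,nD^{3/2}\le\frac{8n(8s)^{3/2}D}{s},
$$
which is false as well. For the same reason, no integral subscheme has a Hilbert function whose first differences begin with $h_0,\dots,h_D$.
\end{Ex}

\end{document}
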